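\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Counting representations without the mass formula]
{Counting representations by indefinite hermitian forms without the mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D45, 11E39; Secondary 11F27, 11F72}
\keywords{Hermitian forms, hyperbolic lattice points, theta series, local densities}

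\begin{document}

\begin{abstract}
Let $Q$ be an integral quadratic or hermitian form of signature $(n,1)$.
We give a short proof of Lauret's asymptotic formula for the number of integral solutions of $Q[x]=-k$ with $|x_{n+1}|\le t$.
It uses no mass formula, no covolume computation and no arithmetic bound for eigenvalues.
Except for ternary quadratic forms, it also removes the exceptional eigenvalues from the error term.
In the complex case the published error exponent has to be corrected, as we show by an example.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hardy, Littlewood and Siegel, one expects the number of representations of an integer by a form to be governed by a product of local densities.
An indefinite form usually gives infinitely many representations, so they are counted in expanding regions.
Ratcliffe and Tschantz \cite{RT} did this for the Lorentzian form, and Lauret \cite{La} extended their result to the following setting.

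Let $\F=\R$ and $\mathcal O=\Z$, or let $\F=\C$ and let $\mathcal O$ be the ring of integers of an imaginary quadratic field.
Write $d_{\mathcal O}$ for the discriminant, with $d_\Z=1$.
Take integers $n\ge2$ and $a,k\ge1$, and a positive definite hermitian matrix $A\in\mathrm M_n(\mathcal O)$.
For $x=(\hat x,x_{n+1})\in\F^n\times\F$ put
\[
Q=\begin{pmatrix}A&\\&-a\end{pmatrix},\qquad Q[x]=x^*Qx=A[\hat x]-a|x_{n+1}|^2 .
\]
Let $\mathcal R=\{x\in\mathcal O^{n+1}:Q[x]=-k\}$ and
\[
N_t(Q,-k)=\#\{x\in\mathcal R:|x_{n+1}|\le t\}.
\]
Throughout the paper,
\[
r=\dim_\R\F,\qquad m=rn,\qquad \ell=m+r,\qquad \rho=\frac\ell2-1,\qquad \tau_0=2\rho\,\frac m{m+1}.
\]
The local density is the product $\delta(Q,-k)=\prod_p\delta_p$ over the primes in increasing order, where
\begin{equation}\label{eq:density}
\delta_p=\lim_{j\to\infty}p^{-j(\ell-1)}\,\#\{x\in(\mathcal O/p^j\mathcal O)^{n+1}:Q[x]\equiv-k\bmod p^j\}.
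\end{equation}
The formula of \cite[Thm.~5.1]{La} is
\begin{equation}\label{eq:main}
N_t(Q,-k)=C_Q\,\delta(Q,-k)\,t^{2\rho}+O(t^\tau)\qquad(t\to+\infty),
\end{equation}
with
\[
C_Q=\frac{2^{(r-1)(n+1)}}{|d_{\mathcal O}|^{(n+1)/2}}\,
\frac{a^\rho\vol(S^{m-1})}{2\rho\,|\det Q|^{r/2}}\,\frac{\pi^{r/2}}{\Gamma(r/2)} .
\]
For $\F=\R$ the exponent there is $\tau=\max(\tau_0,\rho+\nu_1)$, and $\tau=n-3/2$ is also admissible if $n\ge3$.
Here $\rho^2-\nu_1^2$, with $\nu_1>0$, is the least Laplace eigenvalue in $(0,\rho^2)$ of the quotient of hyperbolic space described in Section~2.
We put $\nu_1=0$ if there is no such eigenvalue.

For $\F=\C$ the statement in \cite{La} needs a correction.
Its exponent is the larger of $\rho+\nu_1$ and $2\rho\frac n{n+1}+\varepsilon$.
The second number is quoted from \cite{BMW}, where the letter $n$ denotes the \emph{real} dimension of the symmetric space, which is our $m$.
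So the exponent should read $\max(\tau_0+\varepsilon,\rho+\nu_1)$.
In the complex case we prove this corrected statement and not the printed one.
The printed one is false for every $n\ge4$ (Proposition~\ref{prop:omega} and Remark~\ref{rmk:false}).
For $n=2,3$ it is established neither here nor by the argument of \cite{La}.

Our result, Theorem~\ref{thm:main}, is that \eqref{eq:main} holds with
\[
\tau=\begin{cases}\max(\tau_0,\rho+\nu_1)&\text{if $\F=\R$ and $n=2$},\\ \tau_0&\text{in all other cases.}\end{cases}
\]
For $\F=\R$ and $n\ge3$ we have $\tau_0=n-2+\frac2{n+1}\le n-\frac32$.
Thus the theorem contains all of the real case of \cite[Thm.~5.1]{La}, as well as the corrected complex case.

The proof in \cite{La} rests on three substantial theories.
The first is the lattice point theorem with its exact constant \cite{LP,Le,BMW}.
The second is the mass formula of Siegel \cite{Si} and Raghavan \cite{Ra}, together with the volume formulas that accompany it.
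The third is the eigenvalue bound of \cite{EGM,CLPS}, which comes from estimates for Kloosterman sums.
The main term can also be approached through Tamagawa numbers \cite{BR} or, in at least four variables, through a Kloosterman refinement of the circle method \cite{HB}.

We quote none of these results.
A short smoothing argument shows that $N_t(Q,-k)$ is a finite sum of powers of $t$, up to $O(t^{\tau_0})$, and we leave the coefficients unknown.
They are then read off from the poles of $\sum_{x\in\mathcal R}|x_{n+1}|^{-2s}$.
To find the poles we subtract from the theta series of $Q$ its leading term on each Ford disc.
The discs contribute exactly the main term of \eqref{eq:main}, and the remainder is bounded.
This completes the proof if $\F=\C$ or $n\ge5$.
In the three remaining cases the remainder has weight $\frac12$, $1$ or $\frac32$, and the inequality $\bar\partial^*\bar\partial\ge0$ supplies the extra saving that is needed.
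The background we use is reduction theory, the basic spectral facts stated in Sections~2 and~4, the modularity of theta series, and Mertens' theorem on $\sum_p\chi(p)/p$.

The separate devices have earlier sources.
The smoothing is the classical one from the hyperbolic circle problem (see \cite[Ch.~12]{Iw2}), and Proposition~\ref{prop:shape} is, apart from an $\varepsilon$, a weak form of the theorems of \cite{Le,BMW}.
Eskin, Rudnick and Sarnak \cite{ERS} compared an orbit count with the circle method in order to prove Siegel's formula.
Ford circles entered the circle method with Rademacher, and our truncation is of the kind used by Zagier \cite{Za}.
Continuing a Poincar\'e series by the resolvent is an idea of Selberg \cite{Se2}; see also \cite{GS}.
Such series were paired with products involving theta functions by Sarnak \cite{Sa}.
The closest work is that of Lowry-Duda \cite{LD} on one-sheeted hyperboloids, where Eisenstein series are subtracted and a full spectral expansion is used.
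The role of the sign of $k$ in weight $\frac12$ appears in \cite{TT}.

Section~2 sets up the geometry and Section~3 counts lattice points.
Section~4 finds the poles of the Dirichlet series.
Section~5 contains the main theorem and two examples.

\section{Hyperbolic space}\label{sec:space}

Implied constants may depend on $\mathcal O$, $Q$ and $k$.
Since $m\ge2$ and $0<2\rho\le m$, we have
\begin{equation}\label{eq:tau0}
\tau_0>\max(\rho,\,2\rho-1).
\end{equation}

Let $\mathrm H$ be the set of lines $[x]\subset\F^{n+1}$ with $Q[x]<0$, with the distance
\[
\cosh\dist([x],[y])=|x^*Qy|\,(Q[x]Q[y])^{-1/2}.
\]
This is $\F$-hyperbolic space, a rank one symmetric space of real dimension $m$.
We scale its measure so that a sphere of radius $s$ has area $J(s)=\sinh^{m-1}s\,\cosh^{r-1}s$.
Let $\Gamma_Q^0$ be the group of matrices over $\mathcal O$ in the identity component of $\mathrm{SU}(Q,\F)$.
Let $\Gamma$ be its image in the isometry group of $\mathrm H$, and let $\Delta\ge0$ be the Laplacian on $L^2(\Gamma\backslash\mathrm H)$.
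We use three standard facts, which hold whether or not the quotient is compact.

\begin{enumerate}
\item[(A)] The group $\Gamma_Q^0$ acts properly discontinuously on $\mathrm H$ with finite covolume, and has finitely many orbits in $\mathcal R$ \cite[Thms.~6.9, 7.8]{BH}.
\item[(B)] The spectrum of $\Delta$ in $[0,\rho^2)$ consists of finitely many eigenvalues of finite multiplicity (see for instance \cite{Li}).
\item[(C)] Let $\varphi=\varphi_\lambda$ solve $(J\varphi')'=-\lambda J\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$, and put $h_s(\lambda)=\int_0^sJ\varphi_\lambda$.
Then $h_s(\Delta)f$ is the function whose value at $P$ is the integral of $f$ over the ball $B(P,s)$ \cite{Se1}.
\end{enumerate}

For $\lambda\ge0$ the function $\varphi'^2+\lambda\varphi^2$ has derivative $-2\varphi'^2J'/J\le0$. Hence
\begin{equation}\label{eq:phi}
|\varphi_\lambda|\le1,\qquad|\varphi_\lambda'|\le\sqrt\lambda .
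\end{equation}

\begin{lemma}\label{lem:h}
For $s\ge1$ we have
\begin{enumerate}
\item[(i)] $h_s(\rho^2+\xi^2)\ll e^{\rho s}\xi^{-(m+1)/2}$, uniformly for $\xi\ge1$;
\item[(ii)] $h_s(\lambda)\ll e^{\tau_0s}$, uniformly for $\rho^2-(\tau_0-\rho)^2\le\lambda\le\rho^2+1$;
\item[(iii)] $h_s(\rho^2-\nu^2)=\mathrm{const}\cdot e^{(\rho+\nu)s}+O(e^{\tau_0s})$ for each fixed $\nu\in(0,\rho]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y=J^{1/2}\varphi_\lambda$ satisfies
\[
y''=(\rho^2-\lambda+V)y,\qquad
V(s)=\frac{(m-1)(m-3)}{4\sinh^2s}-\frac{(r-1)(r-3)}{4\cosh^2s}\ll\frac1{\sinh^2s}.
\]
For (i) put $E=y'^2+\xi^2y^2$, so that $|E'|=|2Vyy'|\le|V|E/\xi$.
We have $\int_{1/\xi}^\infty|V|\ll\xi$, and $E(1/\xi)\ll\xi^{3-m}$ by \eqref{eq:phi}.
Thus $E\ll\xi^{3-m}$ on $[1,\infty)$, and there $J^{1/2}\varphi'=y'-yJ'/(2J)\ll\xi^{(3-m)/2}$.
Now use $h_s(\lambda)=-J(s)\varphi'(s)/\lambda$.

For (ii) and (iii) write $\lambda=\rho^2-\nu^2$, with $\nu$ real or imaginary. Then
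\[
y(s)=y(1)\cosh\nu(s-1)+y'(1)\frac{\sinh\nu(s-1)}\nu+\int_1^s\frac{\sinh\nu(s-u)}\nu\,V(u)y(u)\,du .
\]
If $\mu>0$ is fixed and $|\re\nu|\le\mu$, then $|\nu^{-1}\sinh\nu u|\le e^{\mu u}/\mu$ for $u\ge0$, so Gronwall's inequality gives $y(s)\ll e^{\mu s}$.
Since $h_s=\int_0^sJ^{1/2}y$, the choice $\mu=\tau_0-\rho$ proves (ii).
For (iii) take $\mu=\nu$ and insert $Vy\ll e^{(\nu-2)u}$ in the integral.
This gives $y(s)=\mathrm{const}\cdot e^{\nu s}+O(1+e^{(\nu-1)s})$.
Multiply by $J^{1/2}=2^{-\rho}e^{\rho s}(1+O(e^{-2s}))$, integrate, and use \eqref{eq:tau0}.
\end{proof}

\section{Counting lattice points}\label{sec:count}

Let $\mathcal E$ be the set of $\nu\in(\tau_0-\rho,\rho]$ for which $\rho^2-\nu^2$ is an eigenvalue of $\Delta$.
It is finite and contains $\rho$.

\begin{proposition}\label{prop:shape}
There are constants $c_\nu$ such that
\[
N_t(Q,-k)=\sum_{\nu\in\mathcal E}c_\nu\,t^{\rho+\nu}+O(t^{\tau_0}).
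\]
\end{proposition}

\begin{proof}
Let $P=[e_{n+1}]$.
For $x\in\mathcal R$ we have $\cosh\dist(P,[x])=\sqrt{a/k}\,|x_{n+1}|$.
By (A), $N_t(Q,-k)$ is therefore a fixed finite linear combination of functions
\[
\mathcal N(s)=\#\{\gamma\in\Gamma:\dist(P,\gamma P')\le s\},\qquad\cosh s=\sqrt{a/k}\;t .
\]
As $e^s=2\sqrt{a/k}\,t\,(1+O(t^{-2}))$, it suffices to show that $\mathcal N(s)$ is a linear combination of the $e^{(\rho+\nu)s}$, $\nu\in\mathcal E$, up to $O(e^{\tau_0s})$.

For $0<\eta\le1$ let $f_{P,\eta}=h_\eta(0)^{-1}\sum_{\gamma\in\Gamma}\mathbf 1_{B(\gamma P,\eta)}$, so that $\|f_{P,\eta}\|^2\ll\eta^{-m}$.
Put $I(s)=\langle h_s(\Delta)f_{P',\eta},f_{P,\eta}\rangle$.
By (C), $I(s)$ is the mean value of $\mathcal N(s)$ when $P$ and $P'$ move in balls of radius $\eta$. Hence
\begin{equation}\label{eq:sandwich}
I(s-2\eta)\le\mathcal N(s)\le I(s+2\eta).
\end{equation}

Let $\Pi_X$ be the spectral projection of $\Delta$ for $[0,X^2]$, where $X\ge1$. We claim that
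\begin{equation}\label{eq:weyl}
\|\Pi_Xf_{P,\eta}\|^2\ll\min(X,1/\eta)^m,
\end{equation}
and likewise for $P'$.
The bound $\eta^{-m}$ is clear.
The averaging operator $T_\eta=h_\eta(\Delta)/h_\eta(0)$ has norm at most $1$.
Moreover $T_{\eta'}f_{P,\eta}=T_\eta f_{P,\eta'}$, because any two points of $\mathrm H$ are exchanged by an isometry.
For $\eta'=1/(2X)$, \eqref{eq:phi} gives $h_{\eta'}(\lambda)\ge h_{\eta'}(0)/2$ on $[0,X^2]$.
Thus $\|\Pi_Xf_{P,\eta}\|\le2\|T_{\eta'}f_{P,\eta}\|\le2\|f_{P,\eta'}\|\ll X^{m/2}$, as claimed.

Now split $I(s)$ by the spectral theorem and apply Lemma~\ref{lem:h}.
By Cauchy--Schwarz and \eqref{eq:weyl}, the range $\lambda>\rho^2+1$ contributes
\[
\ll e^{\rho s}\sum_{X=1,2,4,\dots}X^{-(m+1)/2}\min(X,1/\eta)^m\ll e^{\rho s}\eta^{-(m-1)/2},
\]
and the range in part (ii) contributes $O(e^{\tau_0s})$.
By (B), what remains comes from finitely many eigenfunctions $\psi$ with $\nu\in\mathcal E$.
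These are smooth, so $\langle\psi,f_{P,\eta}\rangle=\psi(P)+O(\eta)$.
Part (iii) then gives constants $c'_\nu$, independent of $s$ and $\eta$, with
\[
I(s)=\sum_{\nu\in\mathcal E}c'_\nu e^{(\rho+\nu)s}+O\big(\eta e^{2\rho s}+e^{\tau_0s}+e^{\rho s}\eta^{-(m-1)/2}\big).
\]
Insert this in \eqref{eq:sandwich} and take $\eta=e^{-2\rho s/(m+1)}$.
\end{proof}

\section{The Dirichlet series of the representation}\label{sec:series}

From now on $s$ is a complex variable and $e(z)=e^{2\pi iz}$.
Every $x\in\mathcal R$ has $|x_{n+1}|\ge1$, and by Proposition~\ref{prop:shape} the series
\[
D(s)=\sum_{x\in\mathcal R}|x_{n+1}|^{-2s}
\]
converges for $\re s>\rho$.
We regard $Q$ as an integer-valued quadratic form on $\Lambda=\mathcal O^{n+1}\cong\Z^\ell$.
For the Euclidean structure $A[\hat x]+a|x_{n+1}|^2$, the covolume of $\Lambda$ is $\mathcal V=|\det Q|^{r/2}(2^{1-r}|d_{\mathcal O}|^{1/2})^{n+1}$.
Since $\vol(S^{m-1})=2\pi^{m/2}/\Gamma(m/2)$,
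\begin{equation}\label{eq:C}
\rho\,C_Q=\frac{\pi^{\rho+1}a^\rho}{\mathcal V\,\Gamma(m/2)\,\Gamma(r/2)} .
\end{equation}

We begin with the singular series. For a reduced fraction $b/q$ with $q\ge1$ let
\[
G(b/q)=q^{-\ell}\sum_{x\in\Lambda/q\Lambda}e(bQ[x]/q),\qquad
S_q=\sum_{b\in(\Z/q\Z)^\times}G(b/q)\,e(bk/q).
\]
The radical modulo $q$ of the bilinear form $Q[x+y]-Q[x]-Q[y]$ has bounded order.
Squaring the sum therefore gives $G(b/q)\ll q^{-\ell/2}$, and the same bound holds after twisting by any character of $\Lambda/q\Lambda$.
In particular $S_q\ll q^{-\rho}$.

\begin{lemma}\label{lem:singular}
Let $\mathfrak S(\omega)=\sum_{q\ge1}S_qq^{-\omega}$.
This series converges absolutely for $\re\omega>0$, and for $\re\omega>-1$ if $\ell\ge4$.
In all cases $\mathfrak S(\omega)\to\delta(Q,-k)$ as $\omega\downarrow0$.
\end{lemma}

\begin{proof}
The function $S_q$ is multiplicative, and by orthogonality $\sum_{i=0}^jS_{p^i}$ is the quantity under the limit in \eqref{eq:density}.
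Let $p^c$ be the exact power of $p$ dividing $2k$.
Since $x\cdot\nabla Q=2Q[x]$, the gradient at a solution modulo $p^{c+1}$ is nonzero modulo $p^{c+1}$.
Hensel's lemma then gives $S_{p^j}=0$ for $j>2c+1$.
So each Euler factor of $\mathfrak S$ is a polynomial in $p^{-\omega}$ with value $\delta_p$ at $\omega=0$.
For all but finitely many $p$ it equals $1+S_pp^{-\omega}$, and the evaluation of quadratic Gauss sums gives $|S_p|=p^{-\lfloor\ell/2\rfloor}$.
This proves everything except the limit for $\ell=3$.

In that case $S_p=\big(\frac{k\det Q}p\big)p^{-1}$ for all but finitely many $p$.
The character is nonprincipal because $k\det Q<0$, so $\sum_pS_p$ converges by Mertens' theorem.
By Abel's theorem $\sum_pS_pp^{-\omega}\to\sum_pS_p$ as $\omega\downarrow0$.
The limit follows on taking logarithms of these factors, since $\sum_pS_p^2<\infty$.
\end{proof}

For $z=u+iv$ with $v>0$ consider the theta series
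\[
\Theta(z)=\sum_{x\in\Lambda}e\big(zA[\hat x]-\bar z\,a|x_{n+1}|^2\big).
\]
To each cusp $\cc\in\Q\cup\{\infty\}$ we attach a height $Y_\cc$ and a leading term $\Theta_\cc$.
We set $Y_\infty=v$, $\Theta_\infty=1$ and
\begin{gather*}
Y_{b/q}(z)=\frac v{|qz-b|^2},\qquad\Theta_{b/q}(z)=G(b/q)\,\Phi(z-b/q),\\
\text{where}\quad\Phi(w)=\mathcal V^{-1}(-2iw)^{-m/2}(2i\bar w)^{-r/2},
\end{gather*}
with principal branches.
The heights are the numbers $\im\gamma z$, $\gamma\in\mathrm{SL}_2(\Z)$.
So the largest of them is at least $\sqrt3/2$, and at most one exceeds $1$.
The sets $\{Y_\cc>1\}$ are the Ford discs. Define
\[
R=v^{\ell/4}\Big(\Theta-\sum_\cc\mathbf 1_{\{Y_\cc>1\}}\Theta_\cc\Big).
\]

\begin{lemma}\label{lem:bounded}
The function $R$ is bounded.
\end{lemma}

\begin{proof}
Write $z=b/q+w$ and apply Poisson summation to each class of $\Lambda/q\Lambda$.
The Fourier transform of $e(w|X|^2)$ on $\R^m$ is $(-2iw)^{-m/2}e(-|\xi|^2/(4w))$, and the last $r$ variables give a conjugate factor.
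The zero frequency yields $\Theta_{b/q}(z)$.
By the bound for twisted Gauss sums, a frequency $\xi$ in the dual lattice $\Lambda^*$ yields
$O(|qw|^{-\ell/2}\exp(-\frac\pi2Y_{b/q}|\xi|^2))$.
Hence, uniformly in $\cc$,
\[
v^{\ell/4}|\Theta_\cc|\ll Y_\cc^{\ell/4},\qquad
v^{\ell/4}|\Theta-\Theta_\cc|\ll Y_\cc^{\ell/4}\sum_{0\ne\xi\in\Lambda^*}e^{-\pi Y_\cc|\xi|^2/2}\ll1\quad\text{if }Y_\cc\ge\tfrac12 .
\]
For $\cc=\infty$ the two outer bounds are immediate from the definition of $\Theta$.
Now choose $\cc$ with $Y_\cc(z)$ largest.
\end{proof}

It follows that the integral
\begin{equation}\label{eq:M}
M(\alpha)=\int_0^\infty\!\!\int_0^1R(z)\,e(kz)\,v^{\alpha-2}\,du\,dv
\end{equation}
is holomorphic for $\re\alpha>1$. In small dimensions we need slightly more.

\begin{lemma}\label{lem:M}
If $\ell\ge4$, then $M$ extends holomorphically to $\re\alpha>\rho/2$.
If $\ell=3$, it extends holomorphically to $\re\alpha>\frac34$, and $(\alpha-\frac34)M(\alpha)\to0$ as $\alpha\downarrow\frac34$.
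\end{lemma}

\begin{proof}
There is nothing to prove if $\rho\ge2$.
Otherwise $\F=\R$ and $\rho=(m-1)/2\in\{\frac12,1,\frac32\}$.

The function $\Theta$ is the theta series of $A$ times the conjugate of that of $ax^2$.
By the transformation law of these series \cite[Ch.~10]{Iw1}, there is a level $L$, divisible by $4$, such that
\[
\Theta(\gamma z)=\epsilon_\gamma\,(cz+d)^{m/2}\,\overline{(cz+d)^{1/2}}\;\Theta(z),\qquad|\epsilon_\gamma|=1,
\]
for $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_0(L)$.
The quotient of $\Theta_{\gamma\cc}(\gamma z)$ by the same factor is a constant multiple of $\Phi(z-\cc)$, or a constant if $\cc=\infty$.
Since $Y_{\gamma\cc}(\gamma z)=Y_\cc(z)$, it differs from $\Theta$ by $O(v^{-\ell/4})$ on the disc at $\cc$.
Only one multiple can do so, and so the quotient is $\Theta_\cc$.
Therefore $R$, like $v^{\ell/4}\Theta$, satisfies
\begin{equation}\label{eq:weight}
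f(\gamma z)=j_\gamma(z)f(z),\qquad j_\gamma(z)=\epsilon_\gamma e^{i\rho\arg(cz+d)}\qquad(\gamma\in\Gamma_0(L)).
\end{equation}
As $\Theta$ is nonzero, real analytic and $1$-periodic, $j$ is a cocycle that is trivial on the stabilizer $\Gamma_\infty$ of $\infty$.

Let $\mathcal H$ be the Hilbert space of functions satisfying \eqref{eq:weight} that are square integrable modulo $\Gamma_0(L)$ for $v^{-2}du\,dv$.
It contains $R$. The operator
\[
\Box=-v^2(\partial_u^2+\partial_v^2)+i\rho v\,\partial_u-\tfrac\rho2\big(1-\tfrac\rho2\big)
\]
commutes with the action of weight $\rho$.
It equals $\mathcal L^*\mathcal L$, where $\mathcal Lf=2v^{1+\rho/2}\partial_{\bar z}(v^{-\rho/2}f)$.
Since the quotient surface is complete, $\Box$ is self-adjoint on $\{f\in\mathcal H:\Box f\in\mathcal H\}$, and there $\langle\Box f,f\rangle=\|\mathcal Lf\|^2\ge0$ (see \cite[\S3]{Ro}; derivatives are taken as distributions).

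Put $\psi_\alpha(z)=v^\alpha\,\overline{e(kz)}$ and
\[
U_\alpha(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(L)}j_\gamma(z)^{-1}\psi_\alpha(\gamma z)\qquad(\re\alpha>1).
\]
This series is dominated by the $\mathrm{SL}_2(\Z)$-invariant sum $\sum_\cc Y_\cc^{\re\alpha}e^{-2\pi kY_\cc}$.
That sum is bounded on the standard fundamental domain, locally uniformly in $\alpha$.
So $\alpha\mapsto U_\alpha\in\mathcal H$ is holomorphic.
By unfolding, $\langle f,U_{\bar\alpha}\rangle$ is the integral \eqref{eq:M} with $f\in\mathcal H$ in place of $R$.
In particular $M(\alpha)=\langle R,U_{\bar\alpha}\rangle$.

Differentiation gives
\[
(\Box+\mu)\psi_\alpha=4\pi k\big(\alpha+\tfrac\rho2\big)\psi_{\alpha+1},\qquad
\mu=\big(\alpha-\tfrac12\big)^2-\big(\tfrac{\rho-1}2\big)^2 .
\]
If $\re\alpha>\frac12+\frac12|\rho-1|$, then $\mu\notin(-\infty,0]$. Hence the identity
\[
U_\alpha=4\pi k\big(\alpha+\tfrac\rho2\big)(\Box+\mu)^{-1}U_{\alpha+1}
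\]
continues $U_\alpha$, and with it $M$, to this half-plane.
For each of the three values of $\rho$, it is the half-plane in the statement.

Finally let $\rho=\frac12$ and $\alpha\downarrow\frac34$, so that $\mu=(\alpha-\frac34)(\alpha-\frac14)\downarrow0$.
The contractions $\mu(\Box+\mu)^{-1}$ converge strongly to the projection onto $\ker\Box$.
It is thus enough to see that $U_{7/4}\perp\ker\Box$.
If $f\in\ker\Box$, then $\mathcal Lf=0$, so $f=v^{1/4}\sum_{j\in\Z}b_je(jz)$.
Square integrability over $v>1$ forces $b_{-k}=0$, because $k>0$.
Unfolding now gives $\langle f,U_{7/4}\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:poles}
We have $\lim_{s\downarrow\rho}(s-\rho)D(s)=\rho\,C_Q\,\delta(Q,-k)$.
If $\ell\ge4$, then $(s-\rho)D(s)$ extends holomorphically to $\re s>\rho-\frac12$.
\end{proposition}

\begin{proof}
For large $\re s$, integrate $\Theta=v^{-\ell/4}R+\sum_\cc\mathbf 1_{\{Y_\cc>1\}}\Theta_\cc$ against $e(kz)v^{s-1}\,du\,dv$ over the strip $0<u<1$.
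On the left we use
\[
\int_0^1\Theta(z)e(kz)\,du=\sum_{x\in\mathcal R}e^{-4\pi a|x_{n+1}|^2v}.
\]
On the right the cusp $\infty$ contributes $0$.
The disc at $b/q$ is $b/q+q^{-2}\mathcal D$, where $\mathcal D=\{z:|z|^2<v\}$.
As $\Phi$ is homogeneous of degree $-\rho-1$, we obtain
\[
\frac{\Gamma(s)D(s)}{(4\pi a)^s}=M\big(s+\tfrac{1-\rho}2\big)
+\sum_{q\ge1}S_q\,q^{2\rho-2s}\int_{\mathcal D}\Phi(z)\,e(kz/q^2)\,v^{s-1}\,du\,dv .
\]
In the polar coordinates $z=iye^{-i\phi}$, the disc $\mathcal D$ is given by $|\phi|<\pi/2$ and $0<y<\cos\phi$, and
\[
v=y\cos\phi,\qquad\Phi(z)=\mathcal V^{-1}(2y)^{-\rho-1}e^{i(m-r)\phi/2}.
\]

Write $e(kz/q^2)=1+O(y/q^2)$, and let $K(s)$ be the contribution of the error.
With $\sigma=\re s$, it is dominated by a constant times
\[
\sum_{q\ge1}q^{\rho-2\sigma-2}\int_{-\pi/2}^{\pi/2}\frac{(\cos\phi)^{2\sigma-\rho}}{\sigma-\rho+1}\,d\phi ,
\]
so $K$ is holomorphic for $\sigma>\rho-\frac12$.
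In the remaining term we integrate over $y$ and find
\begin{equation}\label{eq:key}
\frac{\Gamma(s)D(s)}{(4\pi a)^s}=\frac{\beta(s)\,\mathfrak S(2s-2\rho)}{s-\rho}+M\big(s+\tfrac{1-\rho}2\big)+K(s),
\end{equation}
where
\[
\beta(s)=\frac1{2^{\rho+1}\mathcal V}\int_{-\pi/2}^{\pi/2}(\cos\phi)^{2s-\rho-1}e^{i(m-r)\phi/2}\,d\phi
\]
is holomorphic for $\sigma>\rho/2$.
If $\ell\ge4$, then $\rho/2\le\rho-\frac12$, and Lemmas~\ref{lem:singular} and~\ref{lem:M} give the second assertion.

For every $\ell\ge3$ the same lemmas show that \eqref{eq:key} holds for $\sigma>\rho$, and that the required limit is $(4\pi a)^\rho\beta(\rho)\,\delta(Q,-k)/\Gamma(\rho)$.
Cauchy's beta integral
\[
\int_{-\pi/2}^{\pi/2}(\cos\phi)^{b+c-2}e^{i(b-c)\phi}\,d\phi=\frac{\pi\,\Gamma(b+c-1)}{2^{b+c-2}\,\Gamma(b)\Gamma(c)}\qquad(b+c>1),
\]
with $b=m/2$ and $c=r/2$, gives $\beta(\rho)=\pi\Gamma(\rho)/\big(4^\rho\mathcal V\,\Gamma(m/2)\Gamma(r/2)\big)$.
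Comparison with \eqref{eq:C} ends the proof.
\end{proof}

\section{Main theorem}\label{sec:main}

Recall that $m=rn$ and $\tau_0=2\rho m/(m+1)$.

\begin{theorem}\label{thm:main}
Let $\F=\R$ or $\C$, let $n\ge2$ and $k\ge1$, and let $Q$ be as in the introduction.
Then, as $t\to+\infty$,
\[
N_t(Q,-k)=\frac{2^{(r-1)(n+1)}}{|d_{\mathcal O}|^{\frac{n+1}2}}\,
\frac{a^\rho\vol(S^{nr-1})}{2\rho\,|\det Q|^{\frac r2}}\,
\frac{\pi^{\frac r2}}{\Gamma(\frac r2)}\;\delta(Q,-k)\;t^{2\rho}+O(t^\tau),
\]
where $\tau=\max(\frac23,\frac12+\nu_1)$ if $\F=\R$ and $n=2$, and $\tau=\tau_0$ otherwise.
In particular, for $\F=\R$ and $n\ge3$ the formula holds with $\tau=n-\frac32$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:shape}, the function $D(s)=2s\int_1^\infty N_t(Q,-k)\,t^{-2s-1}\,dt$ differs from
\[
\sum_{\nu\in\mathcal E}\frac{2s\,c_\nu}{2s-\rho-\nu}
\]
by a function holomorphic for $\re s>\tau_0/2$.
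The residue at $s=\rho$ is $\rho c_\rho$, so $c_\rho=C_Q\,\delta(Q,-k)$ by Proposition~\ref{prop:poles}.
Every other $\nu\in\mathcal E$ is at most $\nu_1$, which settles the case $\ell=3$.
If $\ell\ge4$, then $D$ has no other pole with $\re s>\tau_0/2$, by Proposition~\ref{prop:poles} and \eqref{eq:tau0}.
Hence $c_\nu=0$ for all $\nu\ne\rho$.
\end{proof}

We write $I_{n,1}$ for the form with $A=I_n$ and $a=1$.

\begin{example}
For $\F=\R$, $Q=I_{4,1}$ and $k=1$, the leading coefficient is computed in \cite[\S1]{La2} to be $5$.
Thus $N_t(I_{4,1},-1)=5t^3+O(t^{12/5})$.
In \cite{La2} this error term is obtained under a hypothesis on the first eigenvalue.
\end{example}

The second example explains the correction made in the complex case, and plays no part in the proof above.
There the condition $|x_{n+1}|\le t$ brings in the Gauss circle problem, and Hardy's argument \cite{Ha} for the lower bound in that problem applies.

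\begin{proposition}\label{prop:omega}
Let $\mathcal O=\Z[i]$ and $n\ge4$.
If $N_t(I_{n,1},-1)=Ct^{2n}+O(t^\tau)$ for some constant $C$, then $\tau\ge2n-\frac32$.
\end{proposition}

\begin{proof}
We may assume that $\tau=2n-2+\kappa$ with $\kappa>0$.
The number of representations of $N\ge1$ as a sum of $2n$ squares is
\[
\frac{\pi^nN^{n-1}}{(n-1)!}\sum_{q\ge1}\ \sum_{b\in(\Z/q\Z)^\times}g(b/q)^{2n}e(-bN/q)+O(N^{n/2}),
\]
where $g(b/q)=q^{-1}\sum_{y\bmod q}e(by^2/q)$; see \cite[Ch.~11]{Iw1}.
Here $|g(b/q)|^2$ is $1/q$, $0$ or $2/q$, according as $q$ is odd, twice an odd number, or divisible by $4$.

For $x\in\Z^2$ let $W(x)$ be the double sum at $N=|x|^2-1$.
The function $e(-b|x|^2/q)$ has period $q'=q$ in each coordinate, and period $q'=q/2$ if $4\mid q$.
By Parseval and Cauchy--Schwarz, its Fourier coefficients have absolute sum at most $q'$.
For $q$ odd or divisible by $4$ there are at most $q'$ values of $b$, and $|g|^{2n}\le q'^{-4}$.
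Each $q'\ge2$ arises from exactly one such $q$. Hence
\[
W(x)=1+\sum_{\xi\in\Q^2/\Z^2}w(\xi)e(\xi\cdot x),\qquad
\sum_\xi|w(\xi)|\le\sum_{q'\ge2}q'^{-2}<1 .
\]

Since $n\ge4$, summing over the last coordinate gives
\[
N_t(I_{n,1},-1)=\frac{\pi^n}{(n-1)!}\sum_{|x|\le t}|x|^{2n-2}W(x)+O(t^{2n-2}).
\]
By partial summation the hypothesis implies $\sum_{|x|\le t}W(x)=C't^2+O(1+t^\kappa)$.
Let $\zeta=\varepsilon+i$ with $\varepsilon\downarrow0$. A second partial summation gives
\[
\Psi:=\sum_{x\in\Z^2}W(x)e^{-2\pi\zeta|x|}\ll\varepsilon^{-1-\kappa}.
\]
On the other hand, by Poisson summation,
\[
\Psi=\frac\zeta{2\pi}\sum_{\xi\in\Q^2}\frac{\mathbf 1_{\Z^2}(\xi)+w(\xi)}{(\zeta^2+|\xi|^2)^{3/2}} .
\]
The modulus of $\zeta^2+|\xi|^2$ is at least $2\varepsilon$, and is $\gg|\xi|^2$ for $|\xi|\ge2$.
By dominated convergence, $2\pi(2\varepsilon)^{3/2}|\Psi|$ tends to $|4+\sum_{|\xi|=1}w(\xi)|$.
This is nonzero, because a coset of $\Z^2$ meets the unit circle in at most four points.
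Therefore $\kappa\ge\frac12$.
\end{proof}

\begin{remark}\label{rmk:false}
Building on the work of Arthur and Mok, Bergeron and Clozel \cite[Thm.~2.1]{BC} showed that every Laplace eigenvalue on functions on a congruence quotient of complex hyperbolic $n$-space is either $n^2-(n-2j)^2$ for an integer $0\le j\le n/2$, or at least $n^2-1$.
For $n\ge4$ this gives $\rho+\nu_1\le2n-2$.
The exponent printed in \cite{La} is then $2n-2+\frac2{n+1}+\varepsilon\le2n-\frac85+\varepsilon$, which Proposition~\ref{prop:omega} rules out for small $\varepsilon$.
Errors larger than $t^{2\rho n/(n+1)}$ were observed numerically in \cite{La2}, where they were attributed to exceptional eigenvalues.
\end{remark}

\end{document}
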